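\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{scenario}[theorem]{Scenario}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Uniqueness of planar flows issuing from large point vortices]
{Uniqueness of planar Navier--Stokes flows issuing from large point vortices,
without integrability of the vorticity}
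\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper proves uniqueness for the two-dimensional Navier--Stokes equations with
infinite-energy data, in classes defined by the velocity alone. The initial velocity is
the Biot--Savart field of a finite measure of any size, plus a remainder $w_0$ such that
$\int_t^1\|e^{s\Delta}w_0\|_\infty^2\dd s$ is a small fraction of $\ln(1/t)$ along some
sequence $t\to0$. Every $w_0\in L^2$ qualifies, and so do fields that are large at
infinitely many scales. Two solutions that are bounded for positive times coincide if they
remain bounded in weak $L^2$, or in any critical Besov space with a finite integrability
exponent. When $w_0$ has bounded energy per dyadic frequency shell, there is exactly one
such solution whose $L^2$-distance from the heat flow is $o(\ln(1/t))$, although this
condition is weaker than a scale-invariant bound. In particular, self-similar solutions
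are unique for homogeneous data near a point vortex of arbitrary circulation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper extends the uniqueness theory for planar viscous flows with point vortices to
solutions whose vorticity is not assumed to be integrable. We consider the Navier--Stokes
equations
\begin{equation}\label{NSE}
u_t-\Delta u+(u\cdot\nabla)u+\nabla \pi=0,\qquad \dv u=0\qquad\text{in }\R^2.
\end{equation}
Suppose first that the initial vorticity is a finite measure $\mu$. Then the initial
velocity is $K*\mu$, where $K$ is the Biot--Savart kernel. Its energy is infinite near each
atom of $\mu$, so Leray's theory does not apply. Global solutions were constructed by Cottet
\cite{Co} and by Giga, Miyakawa and Osada \cite{GMO}. Uniqueness was obtained in
\cite{GMO,Ka} when the atomic part of $\mu$ is small, by Gallay and Wayne \cite{GW} for one
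Dirac mass of any size (see also \cite{GGL}), and by Gallagher and Gallay \cite{GG} for
every $\mu$. In these results the competing solutions satisfy
\begin{equation}\label{L1}
\sup_{0<t\le T}\|\curl u(t)\|_{L^1}<\infty .
\end{equation}
The later papers \cite{BM,BRZ} also work under integrability conditions on the vorticity.

A second theory uses only the velocity. It gives well-posedness for data that are small in
a scale-invariant space \cite{KT}, and for large data that can be approximated in such a
space by smooth fields \cite{GP,Ge}. A point vortex of large circulation is of neither kind.

Large scale-invariant data have recently been studied by Albritton, Guillod, Korobkov and
Ren \cite{AGKR}. They construct self-similar solutions for $(-1)$-homogeneous data of any
size, and ask whether these are unique. For one family of data their computations show a
bifurcation, of the type proposed by Jia and \v Sver\'ak \cite{JS} in three dimensions.
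Uniqueness is therefore not expected for all large data. This leaves the following problem.
\emph{Does a large point vortex, or a measure, determine the flow when \eqref{L1} is
replaced by a bound on the energy or on the velocity? Does this persist when the datum is
perturbed, so that its vorticity is no longer a measure?}

We answer both questions affirmatively. The data are $u_0=K*\mu+w_0$, and the remainder is
measured by
\begin{equation}\label{defect}
\delta(w_0)=\liminf_{t\to0}\frac1{\ln(1/t)}\int_t^1\|e^{s\Delta}w_0\|_{L^\infty}^2\dd s .
\end{equation}
This number is finite for every field in weak $L^2$. We prove uniqueness when it is zero or
small. The results go beyond the earlier ones in four respects.
\begin{enumerate}[label=\rm(\alph*)]
\item Condition \eqref{L1} is replaced by a bound of any size in weak $L^2$, or in
$\dot B^{-1+2/p}_{p,\infty}$ with $2<p<\infty$.
\item For data in $\dot B^0_{2,\infty}$, no scale-invariant bound is required. It suffices that
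\[
\|u(t)-e^{t\Delta}u_0\|_{L^2}=o(\ln(1/t))\quad\text{as }t\to0 .
\]
\item The measure $\mu$ and the remainder $w_0\in L^2$ can both be arbitrary. Thus one theorem
covers Leray's data, the data of \cite{GG}, and their sums.
\item The remainder need not be small at all small scales. It may be as large as one likes on
a set of scales of lower logarithmic density zero.
\end{enumerate}

The proof follows the difference of two solutions through the dyadic times $2^{-j}$, in a
norm that tends to zero like a power of $t$. At a scale where the datum looks locally like
a single vortex, the running maximum of this norm cannot increase. At any other scale it
increases by at most a fixed factor. If the scales of the second kind are rare, the
difference vanishes.

Several tools come from earlier work. We use the uniqueness theorem for one Dirac mass
\cite{GW,GGL}, and the skew-symmetry of the linearized transport terms in a Gaussian weight,
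found in \cite{GW}. The energy estimate behind (b) combines Schonbek's Fourier splitting
\cite{Sc} with an idea of Gallay and Maekawa \cite{GM}, namely, to compare the flow with a
vortex that is spread out more than diffusion would spread it. The smoothing estimate
behind (a) rests on Nash's bound \cite{Na,CL}.

Here is a guide to the remaining sections. Section \ref{notation} fixes the notation.
Section \ref{classes} defines the solutions and the two types of bounds. Section
\ref{assum} describes the data. Section \ref{linear} treats a single vortex and its
linearized system, and deduces the one-scale estimate, Proposition \ref{onescale}. Section
\ref{apriori} contains the a priori estimates, and the existence result that follows from
them. The main results are Theorem \ref{mainS} in Section \ref{caseS} and Theorem
\ref{mainE} in Section \ref{caseE}. Three elementary lemmas are proved in Appendix \ref{app}.

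\section{Notation}\label{notation}

\begin{itemize}
\item The norm of $L^r(\R^2)$ is $\|\cdot\|_r$, and $\langle\cdot,\cdot\rangle$ is the inner
product of $L^2$. The Fourier transform is unitary. The total variation of a measure $\mu$
is $\|\mu\|$.
\item We write $x^\perp=(-x_2,x_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$,
$\curl u=\partial_1u_2-\partial_2u_1$ and $K(x)=x^\perp/(2\pi|x|^2)$. The Leray projector is $\PP$.
\item Let $G(\xi)=e^{-|\xi|^2/4}/(4\pi)$ and $v^G=K*G=(1-e^{-|\xi|^2/4})K$. The Oseen vortex
of circulation $\alpha$ is
\[
V_\alpha(x,t)=e^{t\Delta}(\alpha K)(x)=\alpha t^{-1/2}v^G(x/\sqrt t).
\]
It solves \eqref{NSE}, and $|V_\alpha(x,t)|\le C|\alpha|(|x|+\sqrt t)^{-1}$. Also, $|v^G|\le1$.
\item For a function $f$ on $\R^2\times(0,T]$ and $1\le r\le\infty$, let
\[
[f]_r=\sup_{0<t\le T}t^{1/2-1/r}\|f(t)\|_r .
\]
This quantity is invariant under the scaling $f\mapsto\lambda f(\lambda x,\lambda^2t)$ of \eqref{NSE}.
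\item The bilinear Duhamel term is
$B(f,g)(t)=\int_0^te^{(t-s)\Delta}\PP\dv(f\otimes g)(s)\dd s$.
\end{itemize}

The operator $\nabla^je^{t\Delta}\PP\dv$ is a convolution whose kernel is bounded by
$C_j(|x|+\sqrt t)^{-3-j}$, see \cite{LR}. Hence
\begin{equation}\label{kernel}
\|\nabla^je^{t\Delta}\PP\dv F\|_r\le C_jt^{-(1+j)/2-1/m+1/r}\|F\|_m,
\qquad 1\le m\le r\le\infty .
\end{equation}
By H\"older's inequality and integration in time,
\begin{equation}\label{bilin}
[B(f,g)]_m\le C[f]_r[g]_r\qquad
\text{if } 2<r<\infty \text{ and } 0\le \frac2r-\frac1m<\frac12 .
\end{equation}

\section{Classes of solutions and types of bounds}\label{classes}

\subsection{Regular solutions}

\begin{definition}\label{regdef}
Let $0<T<\infty$. A divergence-free field $u$ is a regular solution on $(0,T]$ if it is
bounded on $\R^2\times[s,T]$ for every $s>0$, and
\begin{equation}\label{mild}
u(t)=e^{(t-s)\Delta}u(s)-\int_s^te^{(t-\sigma)\Delta}\PP\dv(u\otimes u)(\sigma)\dd\sigma
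\qquad\text{for }0<s<t\le T.
\end{equation}
It has the initial value $u_0$ if $u(t)\to u_0$ as $t\to0$ in the sense of tempered
distributions. In that case $h(t)=e^{t\Delta}u_0$ is called its heat flow.
\end{definition}

The definition imposes no bound as $t\to0$. Regular solutions are smooth. More precisely,
by \cite[Proposition 4.1]{KNSS}, if $|u|\le Mt^{-1/2}$ on $\R^2\times[t/2,t]$, then
\begin{equation}\label{smooth}
\|\nabla^j\partial_t^lu(t)\|_\infty\le C(j,l,M)\,t^{-(1+j)/2-l}.
\end{equation}

\subsection{Types of bounds}

\begin{definition}\label{bounds}
Let $u$ be a regular solution on $(0,T]$ with heat flow $h$.
\begin{enumerate}[label=\rm(\roman*)]
\item We say $u$ has a scale-invariant bound if, for some $p\in(2,\infty)$,
\begin{equation}\label{S}
N_p(u):=\sup_{0<\tau\le t\le T}\tau^{1/2-1/p}\|e^{\tau\Delta}u(t)\|_p<\infty .
\end{equation}
\item We say $u$ is in the energy class if $u-h\in L^\infty_{\rm loc}((0,T];L^2)$ and
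\begin{equation}\label{E}
\|u(t)-h(t)\|_2=o(\ln(1/t))\quad\text{as }t\to0.
\end{equation}
\end{enumerate}
\end{definition}

Condition \eqref{S} holds if $u(t)$ is bounded in weak $L^2$, or in
$\dot B^{-1+2/p}_{p,\infty}$, or if $[u]_p<\infty$. In particular, it holds for
$u=K*\omega$ under \eqref{L1}. Since $N_{\tilde p}\le CN_p$ for $\tilde p>p$, we may
always take $p\ge4$.

\begin{definition}\label{Xdef}
The space $X$ consists of the divergence-free tempered distributions $f$ whose Fourier
transform is a function satisfying
\[
\|f\|_X^2:=\sup_{\varrho>0}\int_{\varrho<|\xi|<2\varrho}|\widehat f(\xi)|^2\dd\xi<\infty .
\]
\end{definition}

This is the divergence-free part of $\dot B^0_{2,\infty}$. It contains the divergence-free
fields in $L^2$, and $\|K*\mu\|_X\le\|\mu\|$. If $\|u_0\|_X\le M$, then the
Hausdorff--Young inequality and summation over dyadic shells give
\begin{gather}
\|\nabla^jh(t)\|_r\le C_{j,r}Mt^{1/r-(1+j)/2}
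\quad\text{for }2\le r\le\infty,\ (j,r)\ne(0,2),\label{heat}\\
\|h(t)-h(\Lambda t)\|_2\le CM\sqrt{\ln\Lambda}\quad\text{for }\Lambda\ge2.\label{heatlog}
\end{gather}

\subsection{Basic properties}

\begin{lemma}\label{linlem}
Let $0<s<t\le2s$, and suppose $\|\nabla^jU_i\|_\infty\le M_js^{-(1+j)/2}$ on $[s,t]$ for
$i=1,2$ and all $j\ge0$. Let $z$ be a bounded mild solution on $[s,t]$ of
\[
z_t-\Delta z+\PP\dv(z\otimes U_1+U_2\otimes z)=0 .
\]
Then, for $2<m\le r\le\infty$,
\[
\|\nabla^jz(t)\|_r\le C(t-s)^{-j/2-1/m+1/r}\|z(s)\|_m,
\]
where $C$ depends only on $j$, $m$ and the numbers $M_0,M_1,\dots$.
\end{lemma}

The proof is in Appendix \ref{app}.

\begin{lemma}\label{katolem}
Let $8\le q<\infty$, and let $u$ be a regular solution with initial value $u_0$ and
$[u]_q\le M$.
\begin{enumerate}[label=\rm(\roman*)]
\item One has $u=h-B(u,u)$ and $[h]_q+[u]_\infty\le C(q,M)$. Consequently, \eqref{smooth}
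holds for all $t\in(0,T]$, with constants depending only on $j,l,q,M$.
\item If $u_0\in X$, then $[u]_r<\infty$ for every $r>2$, and $[u-h]_2<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{bilin} with $m=r=q$, the integral in \eqref{mild} converges in $L^q$ as $s\to0$.
The first term tends to $h(t)$ as a tempered distribution. Thus $u=h-B(u,u)$ and
$[h]_q\le C$. Since $h(t)=e^{t\Delta/2}h(t/2)$, also $[h]_\infty\le C$. Now \eqref{bilin}
with $r=q$ and $m=\infty$ completes (i).

In (ii), we have $[h]_m<\infty$ for all $m>2$ by \eqref{heat}. If $[u]_r<\infty$ with
$2<r<\infty$, then \eqref{bilin} gives $[u]_m<\infty$ for all $m\in[r/2,r]$ with $m>2$.
Starting from $r=q$, we reach any exponent in $(2,q]$ in finitely many steps. Larger exponents
follow by interpolation. Finally, take $r=4$ and $m=2$ in \eqref{bilin}.
\end{proof}

\begin{lemma}\label{cpt}
Let $8\le q<\infty$. Let $u_k$ be regular solutions on $(0,T]$ with heat flows $h_k$ and
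$[u_k]_q\le M$.
\begin{enumerate}[label=\rm(\roman*)]
\item Along a subsequence, $u_k$ converges locally uniformly on $\R^2\times(0,T]$ to a regular
solution $u$ with $[u]_q\le M$, and $h_k$ converges pointwise to $h:=u+B(u,u)$. One has
$h(t)=e^{(t-s)\Delta}h(s)$ for $0<s<t\le T$. If $h(t)=e^{t\Delta}u_0$ for a tempered
distribution $u_0$, then $u$ has the initial value $u_0$.
\item Suppose $u_k\to u$ and $\tilde u_k\to\tilde u$ are two such sequences. Let $z_k$ be
bounded for $t$ away from zero, with
\[
z_k=-B(z_k,u_k)-B(\tilde u_k,z_k),\qquad \sqrt t\,\|z_k(t)\|_q\le1 .
\]
Then a subsequence of $z_k$ converges locally uniformly on $\R^2\times(0,T]$ to a field $z$
having the same properties with respect to $u$ and $\tilde u$.
\end{enumerate}
\end{lemma}

This lemma is also proved in Appendix \ref{app}.

\section{The main assumptions}\label{assum}

\begin{assumption}\label{data}
The initial value is $u_0=K*\mu+w_0$, where $\mu$ is a finite signed measure on $\R^2$ and
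$w_0$ is a divergence-free tempered distribution.
\end{assumption}

The uniqueness theorems require in addition that the number $\delta(w_0)$ in \eqref{defect}
be small. We look at the two parts of $u_0$ in turn.

\subsection{The measure}

\begin{definition}\label{simple}
A field $f$ on $\R^2$ is $(\eta,M)$-simple if, for every $x_0\in\R^2$, there are
$\alpha\in[-M,M]$ and $y\in\R^2$ such that
\[
|f(x)-\alpha v^G(x-y)|\le\eta\quad\text{whenever }|x-x_0|\le1 .
\]
\end{definition}

\begin{lemma}\label{measlem}
Let $\|\mu\|\le M$ and $\eta>0$. For all sufficiently small $\lambda>0$, the field
$x\mapsto\lambda\,(e^{\lambda^2\Delta}K*\mu)(\lambda x)$ is $(\eta,M)$-simple.
\end{lemma}

See Appendix \ref{app} for the proof.

\subsection{The remainder}

\begin{scenario}\label{sc1}
If $\sqrt t\,\|e^{t\Delta}w_0\|_\infty\to0$ as $t\to0$, then $\delta(w_0)=0$. This applies
to every $w_0\in L^2$, by the density of bounded functions.
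\end{scenario}

\begin{scenario}\label{sc2}
Let $\psi$ be a divergence-free Schwartz field of any amplitude, with $\widehat\psi$
supported in $\{1<|\xi|<2\}$. For arbitrary points $x_n$, set
\[
w_0=\sum_{n\ge1}\lambda_n\psi(\lambda_n(x-x_n)),\qquad \lambda_n=2^{n^2}.
\]
Then $w_0\in X$ and $\|e^{s\Delta}w_0\|_\infty\le C\sum_n\lambda_ne^{-s\lambda_n^2}$. The
integral in \eqref{defect} is $O(\sqrt{\ln(1/t)})$, so $\delta(w_0)=0$. This field does not
become small at small scales.
\end{scenario}

\begin{scenario}\label{sc3}
If $|w_0(x)|\le\sigma/|x|$, then $\|e^{s\Delta}w_0\|_\infty\le C\sigma/\sqrt s$, and
$\delta(w_0)\le C\sigma^2$. If, moreover, $w_0$ is $(-1)$-homogeneous, then
$\|w_0\|_X\le C\sigma$. Indeed, in polar coordinates the Fourier transform multiplies
$e^{in\theta}/r$ by $(-i)^{|n|}$.
\end{scenario}

\section{The point vortex and its linearized system}\label{linear}

Throughout this section $8\le q<\infty$.

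\subsection{The nonlinear system}

We use the following result of Gallay and Wayne \cite{GW}, see also \cite[Theorem 1.1]{GGL}.

\begin{theorem}[\cite{GW,GGL}]\label{GWthm}
Let $\omega\in C((0,T);L^1\cap L^\infty)$ be a mild solution of
$\omega_t+\dv((K*\omega)\omega)=\Delta\omega$. Suppose $\|\omega(t)\|_1$ is bounded and
$\omega(t)$ converges weakly, as $t\to0$, to $\alpha$ times the Dirac mass at the origin.
Then $\omega=\curl V_\alpha$.
\end{theorem}

A short bootstrap transfers it to the velocity.

\begin{lemma}\label{oseen}
If $u$ is a regular solution with initial value $\alpha K$ and $[u]_q<\infty$, then
$u=V_\alpha$.
\end{lemma}

\begin{proof}
By Lemma \ref{katolem}, $u=V_\alpha-B(u,u)$, and $[u]_{8/3}$ and $[u]_4$ are finite. Lemma
\ref{linlem} with $z=U_1=u$ and $U_2=0$ gives $\|\nabla u(s)\|_{8/3}\le Cs^{-5/8}$. Hence
\[
\|u\otimes u(s)\|_{4/3}\le Cs^{-1/4},\qquad \|\nabla(u\otimes u)(s)\|_{4/3}\le Cs^{-3/4}.
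\]
In $\nabla B(u,u)(t)$, put the derivative on the kernel for $s<t/2$, and on $u\otimes u$ for
$s>t/2$. This shows that $\omega=\curl u$ satisfies $\|\omega(t)\|_{4/3}\le Ct^{-1/4}$.
The field $u-K*\omega$ is harmonic and lies in $L^4$, so it vanishes. Taking the curl of the
integral equation, we obtain
\[
\omega(t)=\curl V_\alpha(t)-\int_0^t\dv e^{(t-s)\Delta}(u\omega)(s)\dd s,
\qquad \|u\omega(s)\|_1\le Cs^{-1/2}.
\]
Thus $\omega$ is bounded and continuous in $L^1$. It is continuous in $L^\infty$ by
\eqref{smooth}. The $L^1$-bound upgrades the convergence at $t=0$ from distributions to
measures. Theorem \ref{GWthm} applies.
\end{proof}

\subsection{The linearized system}

The bound in the next theorem allows $z$ to be larger, by a factor $t^{-1/q}$, than a
scale-invariant bound would. This margin is used in Section \ref{caseS}.

\begin{theorem}\label{liouville}
Let $\alpha\in\R$. Let $z$ be defined on $\R^2\times(0,2]$ and bounded for $t$ away from zero, with
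\begin{equation}\label{linz}
z=-B(z,V_\alpha)-B(V_\alpha,z),\qquad \sqrt t\,\|z(t)\|_q\le1 .
\end{equation}
Then $z=0$.
\end{theorem}

\begin{proof}
Put $\kappa=1/q\le1/8$. Lemma \ref{linlem} on $[t/2,t]$ yields
\begin{equation}\label{zder}
\|\nabla^jz(t)\|_\infty\le C_jt^{-(1+j)/2-\kappa}\quad\text{for all }j\ge0.
\end{equation}

\medskip\noindent\textbf{Step 1: Algebraic decay.}
We prove by induction that
\begin{equation}\label{Pbeta}
|z(x,t)|\le Ct^{-1/2-\kappa}(1+|x|/\sqrt t)^{-\beta}\quad\text{for }\beta=0,1,2,3.
\end{equation}
The case $\beta=0$ is in \eqref{zder}. Assume \eqref{Pbeta} for some $\beta\le2$. Both
\eqref{linz} and \eqref{Pbeta} are invariant under
$z\mapsto\lambda^{1+2\kappa}z(\lambda x,\lambda^2t)$. It therefore suffices to bound
$|z(x,1)|$ by $CR^{-\beta-1}$ for $R=|x|\ge2$. We have
\[
|z(x,1)|\le C\int_0^1\!\!\int
\frac{s^{-1-\kappa}(1+|y|/\sqrt s)^{-\beta-1}}{(|x-y|+\sqrt{1-s})^3}\dd y\dd s .
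\]
For $|y|\ge R/2$ the numerator is at most $Cs^{-1/2-\kappa}R^{-\beta-1}$. This region
contributes at most $CR^{-\beta-1}\int_0^1(1-s)^{-1/2}s^{-1/2-\kappa}\dd s$. The region
$|y|<R/2$ contributes at most
\[
CR^{-3}\int_0^1s^{-\kappa}\int_{|\xi|<R/\sqrt s}(1+|\xi|)^{-\beta-1}\dd\xi\dd s .
\]
The inner integral is at most $CR/\sqrt s$ if $\beta\le1$, and at most $C$ if $\beta=2$. In
each case we get the required bound.

\medskip\noindent\textbf{Step 2: Gaussian decay.}
Let $\tau=\ln t$, $Z(\xi,\tau)=\sqrt t\,z(\sqrt t\,\xi,t)$ and $\zeta=\curl Z$. Then
\begin{equation}\label{zeta}
\zeta_\tau=\mathcal L\zeta-\alpha v^G\cdot\nabla\zeta-\alpha Z\cdot\nabla G,
\qquad \mathcal L=\Delta+\tfrac12\xi\cdot\nabla+1 .
\end{equation}
By \eqref{zder}, all spatial derivatives of $e^{\kappa\tau}Z$ are bounded. Interpolating on
unit discs between these bounds and \eqref{Pbeta} with $\beta=3$, we find
\begin{equation}\label{zetaalg}
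|\zeta(\xi,\tau)|\le Ce^{-\kappa\tau}(1+|\xi|)^{-5/2}.
\end{equation}
Since $Z=O(|\xi|^{-3})$, we have $Z=K*\zeta$ and, by Stokes' theorem, $\int\zeta\dd\xi=0$.

For $\tau_0<0$, consider on $\{r=|\xi|\ge12,\ \tau\ge\tau_0\}$ the radial function
\[
\Phi=e^{-\kappa\tau}e^{-r^2/5}+e^{-\kappa\tau_0}e^{-(\tau-\tau_0)/5}r^{-5/2}.
\]
One computes
\[
\mathcal Le^{-r^2/5}=\Big(\frac15-\frac{r^2}{25}\Big)e^{-r^2/5},\qquad
\mathcal Lr^{-5/2}=\Big(\frac{25}{4r^2}-\frac14\Big)r^{-5/2}\le-\frac15r^{-5/2}.
\]
As $v^G\cdot\nabla\Phi=0$, it follows that
\[
\Phi_\tau-\mathcal L\Phi+\alpha v^G\cdot\nabla\Phi\ge e^{-\kappa\tau}e^{-r^2/5}.
\]
The last term of \eqref{zeta} is at most $Ce^{-\kappa\tau}e^{-r^2/5}$ in absolute value.
By \eqref{zetaalg}, $|\zeta|\le C\Phi$ when $r=12$ or $\tau=\tau_0$, with $C$ independent of
$\tau_0$. Both $\zeta$ and $\Phi$ tend to zero as $r\to\infty$, uniformly for
$\tau_0\le\tau\le\ln2$. The maximum principle gives $|\zeta|\le C\Phi$ in the whole region.
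Let $\tau_0\to-\infty$. Because $\kappa<1/5$, we obtain
\[
|\zeta(\xi,\tau)|\le Ce^{-\kappa\tau}e^{-|\xi|^2/5}.
\]
By interpolation again, $|\nabla\zeta|+|\nabla^2\zeta|\le Ce^{-\kappa\tau}e^{-|\xi|^2/6}$.

\medskip\noindent\textbf{Step 3: The weighted estimate.}
Now $I(\tau)=\int\zeta^2G^{-1}\dd\xi\le Ce^{-2\kappa\tau}$, and we may multiply \eqref{zeta}
by $\zeta/G$ and integrate by parts. The two transport terms drop out, as in \cite{GW}. The
first does because $v^G/G$ is divergence-free. The second does because $\nabla G=-\xi G/2$ and
\[
\int(\xi\cdot Z)\zeta\dd\xi
=\frac12\iint(\xi-\xi')\cdot K(\xi-\xi')\,\zeta(\xi)\zeta(\xi')\dd\xi\dd\xi'=0 .
\]
We have $\mathcal L\zeta=\dv(G\nabla(\zeta/G))$ and $\int\zeta=0$. The Poincar\'e inequality
for the Gaussian measure $G\dd\xi$ gives
\[
I'=-2\int G\,|\nabla(\zeta/G)|^2\dd\xi\le-I .
\]
Thus $I(\tau)\le Ce^{-\tau}e^{(1-2\kappa)\tau_0}$ for every $\tau_0<\tau$. Hence $\zeta=0$,
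and $Z=K*\zeta=0$.
\end{proof}

\subsection{The difference of two solutions at one scale}

\begin{proposition}\label{onescale}
For every $M\ge1$ there is $\eta=\eta(q,M)>0$ with the following property. Let $u$ and
$\tilde u$ be regular solutions on $(0,2]$ with the same initial value and
$[u]_q,[\tilde u]_q\le M$. If $h(1)$ is $(\eta,M)$-simple, then
\begin{equation}\label{noinc}
\sup_{0<t\le2}\sqrt t\,\|u(t)-\tilde u(t)\|_q=\sup_{0<t\le1}\sqrt t\,\|u(t)-\tilde u(t)\|_q .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that \eqref{noinc} fails for pairs $u_k,\tilde u_k$ such that $h_k(1)$ is
$(1/k,M)$-simple. Divide $u_k-\tilde u_k$ by the left-hand side of \eqref{noinc}, which is
finite and positive, and call the result $z_k$. By Lemma \ref{katolem},
\[
z_k=-B(z_k,u_k)-B(\tilde u_k,z_k),\qquad \sqrt t\,\|z_k(t)\|_q\le1,
\]
and $\|z_k(t_k)\|_q\ge1/2$ for some $t_k\in(1,2]$.

Let $0<\theta<1/2$. In the integral for $z_k(t_k)$, estimate the products in $L^{q/2}$ when
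$s<\theta$. When $s>\theta$, estimate them in $L^q$, with $z_k$ in $L^\infty$. By \eqref{kernel},
\[
\frac12\le C\int_0^\theta s^{-1+1/q}\dd s+C\sup_{\theta\le s\le2}\|z_k(s)\|_\infty ,
\]
where $C=C(q,M)$. Fix $\theta$ so small that the first term is at most $1/4$. Then
$|z_k(x_k,s_k)|\ge c>0$ for some $x_k\in\R^2$ and $s_k\in[\theta,2]$. The hypotheses are
invariant under translations, so we may take $x_k=0$.

By Lemma \ref{cpt}, a subsequence has limits $u,\tilde u,h,z$, and $z\ne0$. There are
$|\alpha_k|\le M$ and $y_k$ such that $|h_k(x,1)-\alpha_kv^G(x-y_k)|\le1/k$ for $|x|\le1$.
Passing to a further subsequence, we get $h(x,1)=\alpha v^G(x-y)$ on the unit disc for some
$\alpha$ and $y$. If $|y_k|\to\infty$, this holds with $\alpha=0$. Both sides are real
analytic, so they agree on $\R^2$. Since the heat semigroup is injective,
$h(x,t)=V_\alpha(x-y,t)$ for all $t\in(0,2]$.

Thus $u$ and $\tilde u$ have the initial value $\alpha K(\cdot-y)$. By Lemma \ref{oseen},
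both equal $V_\alpha(\cdot-y,\cdot)$. Theorem \ref{liouville} then gives $z=0$, a contradiction.
\end{proof}

\section{Global existence and a priori estimates}\label{apriori}

We show that each of the bounds in Definition \ref{bounds} implies $[u]_q<\infty$ for some
finite $q$. For the energy class, we assume $u_0\in X$.

\begin{theorem}\label{StoK}
Let $4\le p<\infty$ and $q=2p$. Every regular solution satisfies $[u]_q\le C_pN_p(u)$.
\end{theorem}

\begin{proof}
Let $N=N_p(u)<\infty$ and $\omega=\curl u$.

\medskip\noindent\textit{Part} (a). We claim that
\begin{equation}\label{vort}
t\|\omega(t)\|_\infty\le C_p[u]_q .
\end{equation}
Take $\psi\in C_c^\infty$ with $\psi\ge0$ and $\int\psi=1$. Let $\varphi$ solve
$\varphi_s+u\cdot\nabla\varphi+\Delta\varphi=0$ on $[t/2,t]$, with $\varphi(t)=\psi$. The
coefficients are smooth and bounded, so $\varphi$ is positive for $s<t$ and decays rapidly in
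$x$. Because $\dv u=0$, we have $\int\varphi=1$, and Nash's bound
$\|\varphi(s)\|_\infty\le C/(t-s)$ holds with an absolute constant \cite{Na,CL}.

Let $m=1+2/q$ and $D(s)=\int\varphi^{m-2}|\nabla\varphi|^2\dd x$. The derivative of
$\int\varphi^m\dd x$ in $s$ is $m(m-1)D(s)$. Therefore
\[
\int_{t/2}^{3t/4}D(s)\dd s\le C\int\varphi(3t/4)^m\dd x\le Ct^{-2/q}.
\]
By the vorticity equation, $\int\omega\varphi\dd x$ does not depend on $s$. Write
$|\nabla\varphi|=\varphi^{1/2-1/q}\cdot\varphi^{(m-2)/2}|\nabla\varphi|$. Integration by parts
and H\"older's inequality give
\[
\Big|\int\omega(t)\psi\dd x\Big|\le\int|u(s)|\,|\nabla\varphi(s)|\dd x\le\|u(s)\|_q\,D(s)^{1/2}.
\]
Choose $s\in[t/2,3t/4]$ with $D(s)\le Ct^{-1-2/q}$. As $\psi$ is arbitrary, \eqref{vort} follows.

\medskip\noindent\textit{Part} (b). For $0<\tau\le t$, the definition of $N$ and the identity
$\Delta u=\nabla^\perp\omega$ give
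\[
\|\Delta e^{\tau\Delta}u(t)\|_p\le CN\tau^{-3/2+1/p},\qquad
\|\Delta e^{\tau\Delta}u(t)\|_\infty\le C\tau^{-1/2}\|\omega(t)\|_\infty .
\]
Hence $\|\Delta e^{\tau\Delta}u(t)\|_q\le C(N\|\omega(t)\|_\infty)^{1/2}\tau^{-1+1/q}$. From
$u(t)=e^{t\Delta}u(t)-\int_0^t\Delta e^{\tau\Delta}u(t)\dd\tau$ we obtain
\begin{equation}\label{interp}
t^{1/2-1/q}\|u(t)\|_q\le CN+C\big(Nt\|\omega(t)\|_\infty\big)^{1/2}.
\end{equation}

\medskip\noindent\textit{Part} (c). For $0<\sigma<T$, let $u^\sigma(t)=u(t+\sigma)$ on
$(0,T-\sigma]$. Then $N_p(u^\sigma)\le N$. The vorticity of $u^\sigma$ is bounded, so
$[u^\sigma]_q$ is finite by \eqref{interp}. By \eqref{vort} and \eqref{interp},
$[u^\sigma]_q\le CN+C(N[u^\sigma]_q)^{1/2}$. Thus $[u^\sigma]_q\le CN$. Let $\sigma\to0$.
\end{proof}

The next theorem shows that the growth permitted in \eqref{E} never takes place.

\begin{theorem}\label{gap}
There is an absolute constant $C_0$ such that the following holds. If $\|u_0\|_X\le M$ with
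$M\ge1$, then every regular solution in the energy class with initial value $u_0$ satisfies
\begin{equation}\label{univ}
\sup_{0<t\le T}\|u(t)-h(t)\|_2\le C_0M^2 .
\end{equation}
Consequently, $N_4(u)+[u]_8\le CM^2$ with an absolute constant $C$.
\end{theorem}

\begin{proof}
Let $v=u-h$ and $a(t)=\|v(t)\|_2$. Locally in $t>0$, the field $u$ is bounded in $L^4$. By
Lemma \ref{linlem}, so are its spatial derivatives. Hence $v$ solves a heat equation with a
force that is locally bounded in every $H^k$. It is therefore locally Lipschitz in time with
values in every $H^k$. This justifies the energy identity below.

Fix $t_*\in(0,T]$, and an absolute constant $\gamma\in(0,1)$ to be chosen last. By \eqref{E},
the function $a(t)-\gamma\ln(t_*/t)$ attains its maximum over $(0,t_*]$ at some $t_1$. Let
$b=a(t_1)$. Then $b\ge a(t_*)$, so it suffices to rule out $b>C_0M^2$. Suppose this inequality
holds, and put $t_0=t_1e^{-b/\gamma}$. By the choice of $t_1$,
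\begin{equation}\label{past}
a(s)\le b+\gamma\ln(t_1/s)\le2b+\ln(t/s)\quad\text{for }t\in[t_0,t_1],\ 0<s\le t .
\end{equation}
From now on $t\in[t_0,t_1]$. The constants $C$ are absolute, and independent of $\gamma$ and $C_0$.

\medskip\noindent\textbf{Step 1: Low frequencies.}
Write $u\otimes u=v\otimes v+F$. By \eqref{heat},
\[
\|v\otimes v(s)\|_1\le a(s)^2,\qquad
\|F(s)\|_{4/3}\le2a(s)\|h(s)\|_4+\|h(s)\|_{8/3}^2\le CM(a(s)+M)s^{-1/4}.
\]
Both bounds are integrable at $s=0$. Letting $s\to0$ in \eqref{mild} gives $v=-B(u,u)$. Use
\eqref{kernel}, \eqref{past} and $M\le\sqrt b$. For every $\theta\ge1$, we obtain
\begin{equation}\label{low}
\|e^{\theta t\Delta}v(t)\|_2\le C\big(b^2\theta^{-1}+b^{3/2}\theta^{-3/4}\big).
\end{equation}
Fix an absolute constant $L\ge1$ such that the right-hand side is at most $b/8$ for
$\theta=Lb$. For $\theta=b^2/2$, it is at most $C$.

\medskip\noindent\textbf{Step 2: Dissipation.}
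Let $H(t)=h(b^2t)$, $W=u-H$ and $y(t)=\|W(t)\|_2$. If $C_0$ is large, then \eqref{heatlog} gives
\[
\|W(t)-v(t)\|_2\le C\sqrt{b\ln b}\le b/8 .
\]
Thus $y(t)\le3b$, $y(t_1)\ge7b/8$ and $\|e^{Lbt\Delta}W(t)\|_2\le b/4$. Since
$\|W-e^{\tau\Delta}W\|_2\le\sqrt\tau\,\|\nabla W\|_2$, we conclude that
\begin{equation}\label{diss}
\|\nabla W(t)\|_2^2\ge\frac b{16Lt}\quad\text{whenever }y(t)\ge b/2 .
\end{equation}

\medskip\noindent\textbf{Step 3: Energy input.}
We have $W_t-\Delta W+\PP(u\cdot\nabla u)=(1-b^2)\Delta H$ and
$\langle u\cdot\nabla W,W\rangle=0$. Therefore
\[
\tfrac12(y^2)'+\|\nabla W\|_2^2
\le\|\nabla H\|_\infty y^2+\|H\|_4\|\nabla H\|_4\,y+b^2|\langle\Delta H,W\rangle| .
\]
By \eqref{heat}, $\|\nabla H\|_\infty\le CM/(b^2t)$ and $\|H\|_4\|\nabla H\|_4\le CM^2/(b^2t)$.
In the last term, split $W=v+(h-H)$. By \eqref{low} with $\theta=b^2/2$,
\[
|\langle\Delta H,v\rangle|=|\langle\Delta h(b^2t/2),e^{b^2t\Delta/2}v\rangle|\le\frac{CM}{b^2t}.
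\]
By Plancherel's theorem,
\[
|\langle\Delta H,h-H\rangle|\le\int|\xi|^2e^{-b^2t|\xi|^2}|\widehat{u_0}|^2\dd\xi
\le\frac{CM^2}{b^2t}.
\]
Altogether,
\begin{equation}\label{input}
\tfrac12(y^2)'+\|\nabla W\|_2^2\le\frac{CM^2}t\le\frac{Cb}{C_0t}.
\end{equation}

\medskip\noindent\textbf{Step 4: Conclusion.}
Increase $C_0$ so that $C/C_0\le1/(32L)$ in \eqref{input}. With \eqref{diss}, this gives
$(y^2)'\le-b/(16Lt)$ whenever $y\ge b/2$. As $y(t_1)\ge7b/8$, the function $y$ stays above
$b/2$ when we go backward from $t_1$ to $t_0$. Integration yields
\[
9b^2\ge y(t_0)^2\ge\frac b{16L}\ln\frac{t_1}{t_0}=\frac{b^2}{16L\gamma}.
\]
This is false for $\gamma=1/(200L)$, and \eqref{univ} is proved.

Finally, $\tau^{1/4}\|e^{\tau\Delta}u(t)\|_4\le Ca(t)+\tau^{1/4}\|h(t+\tau)\|_4\le CM^2$. The
last assertion follows from this and Theorem \ref{StoK}.
\end{proof}

The same estimate shows that the energy class is not empty.

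\begin{proposition}\label{exist}
For every $u_0\in X$ and $T>0$, there is a regular solution on $(0,T]$ in the energy class
with initial value $u_0$.
\end{proposition}

\begin{proof}
The field $e^{\Delta/k}u_0$ belongs to $L^8\cap L^\infty$, and its norm in $X$ is at most
$\|u_0\|_X$. Picard iteration gives a solution $u_k$ with this initial value, which continues
as long as its norm in $L^8\cap L^\infty$ stays finite. On each compact interval of existence,
$u_k$ is in the energy class by Lemma \ref{katolem}(ii). Theorem \ref{gap} and Lemma
\ref{katolem}(i) then bound $[u_k]_8+[u_k]_\infty$ independently of $k$ and of the interval.
So $u_k$ exists on $[0,T]$. Its heat flow $h(t+1/k)$ converges to $h(t)$. Lemma \ref{cpt}
provides a regular solution $u$ with initial value $u_0$ and $[u]_8<\infty$. It is in the
energy class by Lemma \ref{katolem}(ii).
\end{proof}

\section{Case of scale-invariant bounds}\label{caseS}

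Our first main result is the following.

\begin{theorem}\label{mainS}
For every $p\in(2,\infty)$ and $M\ge1$, there is $\eps=\eps(p,M)>0$ with the following
property. Let $u$ and $\tilde u$ be regular solutions on $(0,T]$ with
$N_p(u),N_p(\tilde u)\le M$. Suppose they have the same initial value, which satisfies
Assumption \ref{data} with
\[
\|\mu\|\le M\quad\text{and}\quad\delta(w_0)\le\eps .
\]
Then $u=\tilde u$.

In particular, if $\delta(w_0)=0$, then $K*\mu+w_0$ is the initial value of at most one regular
solution having a scale-invariant bound, whatever the sizes of $\mu$, of $w_0$ and of that bound.
\end{theorem}

\begin{proof}
We may assume $p\ge4$. Let $q=2p$. By Theorem \ref{StoK}, $[u]_q$ and $[\tilde u]_q$ are at most
some $M'=M'(p,M)\ge M$. Let $\eta=\eta(q,M')$ be as in Proposition \ref{onescale}. Set
$z=u-\tilde u$ and
\[
A(t)=\sup_{0<s\le t}\sqrt s\,\|z(s)\|_q .
\]
Then
\begin{equation}\label{Asmall}
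A(t)\le2M't^{1/q}.
\end{equation}
By Lemmas \ref{katolem}(i) and \ref{linlem}, there is $C_1=C_1(p,M)\ge2$ such that
\begin{equation}\label{Adouble}
A(t')\le C_1A(t)\quad\text{for }0<t\le t'\le\min\{2t,T\}.
\end{equation}
We choose
\[
\eps=\frac{\eta^2}{32\,q\ln C_1}.
\]

\medskip\noindent\textbf{Good scales.}
Let $t_j=2^{-j}$. Call the index $j$ good if $\sqrt{t_j}\,\|e^{t_j\Delta}w_0\|_\infty\le\eta/2$,
and bad otherwise. Take $j_0\ge1$ so large that $2t_{j_0}\le T$, and that the conclusion of Lemma
\ref{measlem} holds, with $\eta/2$ in place of $\eta$, for all $\lambda\le\sqrt{t_{j_0}}$.

Suppose $j\ge j_0$ is good. Rescale $u$ and $\tilde u$ with $\lambda=\sqrt{t_j}$. The heat flow of
the rescaled solutions at time $1$ is
\[
\lambda(e^{\lambda^2\Delta}K*\mu)(\lambda x)+\lambda(e^{\lambda^2\Delta}w_0)(\lambda x),
\]
which is $(\eta,M')$-simple. Proposition \ref{onescale} gives
\begin{equation}\label{Agood}
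A(2t_j)=A(t_j).
\end{equation}

\medskip\noindent\textbf{Bad scales.}
The function $s\mapsto\|e^{s\Delta}w_0\|_\infty$ is non-increasing. So each bad $j$ satisfies
\[
\int_{t_j/2}^{t_j}\|e^{s\Delta}w_0\|_\infty^2\dd s\ge\eta^2/8 .
\]
Since $\delta(w_0)\le\eps$, there are arbitrarily small $t$ for which the integral in
\eqref{defect} is at most $2\eps\ln(1/t)$. For such a $t$, define $n$ by
$t_{n+2}<t\le t_{n+1}$. The number $\nu_n$ of bad indices in $[j_0,n]$ then obeys
\[
\nu_n\le16\,\eps\eta^{-2}(n+2)\ln2,\qquad\text{that is,}\qquad C_1^{\nu_n}\le2^{(n+2)/(2q)}.
\]

\medskip\noindent\textbf{Conclusion.}
Apply \eqref{Agood} at the good indices in $[j_0,n]$, and \eqref{Adouble} at the bad ones.
With \eqref{Asmall}, this yields
\[
A(2t_{j_0})\le C_1^{\nu_n}A(t_n)\le2M'\,2^{(n+2)/(2q)-n/q}
\]
for arbitrarily large $n$. Hence $A(2t_{j_0})=0$. Finitely many applications of \eqref{Adouble}
give $A(T)=0$.

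For the last assertion, given two solutions with scale-invariant bounds, take $p$ and $M$ large
enough for both of them and for $\mu$.
\end{proof}

\section{Case of logarithmically growing energy}\label{caseE}

In our second main result, the threshold for $\delta(w_0)$ depends only on the size of the datum.

\begin{theorem}\label{mainE}
For every $M\ge1$ there is $\eps_*=\eps_*(M)>0$ with the following property. Let $u_0$ satisfy
Assumption \ref{data} with
\[
w_0\in X,\qquad \|\mu\|+\|w_0\|_X\le M,\qquad \delta(w_0)\le\eps_* ,
\]
and let $T>0$.
\begin{enumerate}[label=\rm(\roman*)]
\item There is exactly one regular solution $u$ on $(0,T]$ in the energy class with initial
value $u_0$.
\item Every regular solution on $(0,T]$ with initial value $u_0$ that has a scale-invariant
bound equals $u$.
\item Let $u_k$ be regular solutions on $(0,T]$ in the energy class, whose initial values are
bounded in $X$ and converge to $u_0$ as tempered distributions. Then $u_k\to u$ locally uniformly
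on $\R^2\times(0,T]$.
\end{enumerate}
In particular, {\rm(i)--(iii)} hold for every finite measure $\mu$ and every divergence-free
$w_0\in L^2$.
\end{theorem}

\begin{proof}
Note that $\|u_0\|_X\le M$. Existence is Proposition \ref{exist}. By Theorem \ref{gap}, there is an
absolute constant $C\ge1$ such that $N_4(u)\le CM^2$ for all solutions in the energy class with
initial value $u_0$. Take $\eps_*=\eps(4,CM^2)$. Then Theorem \ref{mainS} gives the uniqueness in (i).

A solution as in (ii) is in the energy class, by Theorem \ref{StoK} and Lemma \ref{katolem}(ii).

In (iii), $[u_k]_8$ is bounded by Theorem \ref{gap}, and the heat flows converge pointwise to
$e^{t\Delta}u_0$. By Lemma \ref{cpt}, every subsequence has a further subsequence that converges to a
regular solution with initial value $u_0$ and finite $[\,\cdot\,]_8$. This limit is $u$, by (ii).

The final statement follows from Scenario \ref{sc1}.
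\end{proof}

\begin{example}
Let $w_0=0$. The solution of \cite{GMO,GG} satisfies \eqref{L1}, and hence \eqref{S}. So it is the
solution $u$ of Theorem \ref{mainE}. Suppose, further, that $\mu$ consists of finitely many point
vortices with total circulation zero. Then $\|h(t)\|_2^2=O(\ln(1/t))$, and the same holds for
$\|u(t)\|_2^2$. The theorem says that $u$ is the only regular solution with this initial value whose
kinetic energy is locally bounded for $t>0$ and is $o(\ln^2(1/t))$ as $t\to0$.
\end{example}

\begin{example}\label{selfsim}
For each $\alpha\in\R$ there is $\sigma_\alpha>0$ such that Theorem \ref{mainE} applies to every
divergence-free $(-1)$-homogeneous $u_0$ with
\[
|u_0(x)-\alpha K(x)|\le\sigma_\alpha\quad\text{for }|x|=1 .
\]
This follows from Scenario \ref{sc3}. By uniqueness, the solution is self-similar. Any self-similar
regular solution whose profile differs from $e^{\Delta}u_0$ by an $L^2$-function is in the energy
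class, and the solutions of \cite{AGKR} are of this form. Thus the uniqueness question of \cite{AGKR}
has an affirmative answer in a neighborhood of the whole line of point vortices. It has this answer
even among solutions that are not assumed to be self-similar.
\end{example}

\begin{remark}
The results have the following limits.
\begin{enumerate}[label=\rm(\alph*)]
\item The thresholds $\eps$ and $\eps_*$ come from compactness and are not explicit. The data for which
\cite{AGKR} reports several self-similar solutions belong to $X$. If those computations are confirmed,
the condition on $\delta(w_0)$ cannot be dropped.
\item The proof uses $p<\infty$ through \eqref{Asmall}. On the torus, uniqueness under the bound
$[u]_\infty<\infty$ fails even for smooth data \cite{CDP}.
\item We assume that solutions are bounded for positive times. Nothing is claimed about very weak
solutions such as those of \cite{ChL}.
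\item We do not know whether the rate $o(\ln(1/t))$ in \eqref{E} is optimal.
\end{enumerate}
\end{remark}

\appendix
\section{}\label{app}

\begin{proof}[Proof of Lemma \ref{linlem}]
By scaling, take $s=1$. On an interval $[\sigma,\sigma+\theta]$, consider the norm
\[
\sup_{\sigma<t'\le\sigma+\theta}
\Big(\|z(t')\|_m+(t'-\sigma)^{1/m}\|z(t')\|_\infty+(t'-\sigma)^{1/2}\|\nabla z(t')\|_m\Big).
\]
The heat flow of $z(\sigma)$ has norm at most $C\|z(\sigma)\|_m$. In the Duhamel term, use
\eqref{kernel} with equal exponents, and put any extra derivative on the product. The weights are
integrable because $m>2$. So this term is an operator of norm at most $C\sqrt\theta$. For small
$\theta$, Picard iteration converges. Its limit is $z$, because the same iteration converges in the
uniform norm. Finitely many such intervals cover $[1,t]$. This proves the lemma for $j=0$, and for
$j=1$ with $r=m$.

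The derivatives of $z$ up to a given order solve together a linear system of the same form. Divide
$[1,t]$ into $j+1$ equal parts. Gain one derivative on each of the first $j$ parts, and pass from
$L^m$ to $L^r$ on the last one.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cpt}]
(i) Lemma \ref{katolem}(i) and the Arzel\`a--Ascoli theorem give a locally uniform limit $u$.
Fatou's lemma gives $[u]_q\le M$. For fixed $s<t$, the kernel of $e^{(t-s)\Delta}\PP\dv$ is integrable.
Hence the integrand of $B(u_k,u_k)(x,t)$ converges for each $s$. It is bounded by
$C(t-s)^{-1/2-2/q}s^{-1+2/q}$, which is integrable on $(0,t)$. So $B(u_k,u_k)\to B(u,u)$ and $h_k\to h$
pointwise. Equation \eqref{mild} and the identity $h_k(t)=e^{(t-s)\Delta}h_k(s)$ pass to the limit by
dominated convergence. For a Schwartz field $\phi$,
\[
|\langle B(u,u)(t),\phi\rangle|\le C_\phi\int_0^t\|u(s)\|_q^2\dd s\to0\quad\text{as }t\to0 .
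\]
This proves the statement on the initial value.

(ii) By Lemma \ref{linlem}, all spatial derivatives of $z_k$ are bounded in $L^q\cap L^\infty$,
uniformly in $k$ and for $t$ away from zero. By the equation, the spatial derivatives of
$\partial_tz_k$ are bounded in $L^q$, so $\partial_tz_k$ is bounded. We extract a locally uniform limit
and argue as in (i), now with the majorant $C(t-s)^{-1/2-2/q}s^{-1+1/q}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{measlem}]
The field in question is
\[
f_\lambda(x)=\int v^G(x-y/\lambda)\dd\mu(y).
\]
Let $F$ be the finite set of atoms of $|\mu|$ of mass at least $\eta/4$. There is $r>0$ such that every
disc $D$ of radius at most $r$ contains at most one point of $F$ and satisfies
$|\mu|(D\setminus F)\le\eta/2$. Otherwise, there would be discs violating the last inequality whose
radii tend to zero. Their centers stay bounded, as $\mu$ is finite. A limit point of the centers would
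be an atom outside $F$ of mass at least $\eta/2$, which is impossible.

Choose $R>1$ with $M|v^G(\xi)|\le\eta/2$ for $|\xi|\ge R-1$, and let $\lambda\le r/R$. Given $x_0$, let
$D$ be the disc with center $\lambda x_0$ and radius $\lambda R$. For $|x-x_0|\le1$, each of the sets
$\R^2\setminus D$ and $D\setminus F$ contributes at most $\eta/2$ to $f_\lambda(x)$. The set $D\cap F$
contributes either zero or a single term $\alpha v^G(x-y)$ with $|\alpha|\le M$.
\end{proof}

\end{document}
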